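\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}

\begin{document}
\title{Boundary depth via slow continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Usher's theorem on the boundary depth of Hamiltonian Floer complexes, for all closed symplectic manifolds. When a continuation map is run slowly enough, its effect on the action filtration is controlled by the variation of the Hamiltonian along periodic orbits alone. Hofer continuity, homotopy invariance, and the bound for Hamiltonians with displaceable support then come from a single inequality. No filtered isomorphisms, spectrality theorem, or product structures are needed.
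\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold and write $S^1=\R/\mathbb{Z}$. The Floer complex $CF_*(H,J)$ of a nondegenerate Hamiltonian $H\co S^1\times M\to\R$ is filtered by action, and the filtration retains information about $H$ that the homology forgets. One measure of this information is the \emph{boundary depth}, introduced by Usher in \cite{U1}. If $\LL_H(c)$ denotes the filtration level of a chain $c$, then $\beta(H,J)\in[0,\infty]$ is the infimum of those $b\geq0$ for which every boundary $c$ can be written as
\[ c=\partial a\quad\mbox{with}\quad \LL_H(a)\leq\LL_H(c)+b. \]

Our purpose is to give a simpler proof of the main theorem of \cite{U1}, on which that paper's applications to periodic points and coisotropic submanifolds are based. We write $\phi_H^t$ for the flow of $H$, and
\[ \|H\|=\int_0^1\Big(\max_M H(t,\cdot)-\min_M H(t,\cdot)\Big)dt. \]

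\begin{theorem}[Theorem 1.1 of \cite{U1}]\label{main}
Let $H$ and $K$ be nondegenerate Hamiltonians.
\begin{itemize}
\item[(i)] The number $\beta(H)=\beta(H,J)$ does not depend on $J$.
\item[(ii)] $|\beta(H)-\beta(K)|\leq\|H-K\|$.
\item[(iii)] $\beta(H)\leq\|H\|$.
\item[(iv)] Suppose that $S\subset M$ is compact, $\phi_H^1(S)\cap S=\varnothing$, and $|K|\leq\ep$ on $S^1\times(M\setminus S)$. Then $\beta(K)\leq2\|H\|+2\ep$.
\item[(v)] If $\phi_H^1=\phi_K^1$ and the paths $\{\phi_H^t\}_{0\leq t\leq1}$, $\{\phi_K^t\}_{0\leq t\leq1}$ are homotopic rel endpoints in $Ham(M,\omega)$, then $\beta(H)=\beta(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
See Proposition \ref{hofer} for (i)--(iii), Corollary \ref{htopy} for (v), and Proposition \ref{disp} for (iv).
\end{proof}

Part (iii) is due to Oh \cite{OhCerf}. In \cite{U1}, part (iv) carries the further hypothesis that $K\geq0$ or $K\leq0$. We do not need it, and when it holds we obtain $\ep$ in place of $2\ep$.

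Each part will be deduced from the following inequality. Given a smooth path of Hamiltonians $\{H_\tau\}_{0\leq\tau\leq1}$ and a loop $\gamma\co S^1\to M$, put
\begin{equation}\label{v}
v(\tau,\gamma)=\int_0^1\frac{\partial H_\tau}{\partial\tau}(t,\gamma(t))\,dt.
\end{equation}

\begin{theorem}\label{slow}
Suppose that $H_0$ and $H_1$ are nondegenerate, with regular auxiliary data $J_0$ and $J_1$. Suppose that one interval of length $\ell\geq0$ contains $v(\tau,\gamma)$ for every $\tau\in[0,1]$ and every contractible $1$-periodic orbit $\gamma$ of $H_\tau$. Then
\[ \beta(H_0,J_0)\leq\beta(H_1,J_1)+\ell\quad\mbox{and}\quad\beta(H_1,J_1)\leq\beta(H_0,J_0)+\ell. \]
\end{theorem}

The intermediate Hamiltonians may be degenerate. The usual continuation estimate would ask for a bound on $v$ over \emph{all} loops. Periodic orbits suffice because a continuation cylinder spends energy at a definite rate whenever it is away from them, and for a slow homotopy this energy pays for the error. Parts (iv) and (v) both come from the case $\ell=0$.

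Those two parts account for most of the work in earlier proofs. In \cite[Lemmas 3.6 and 3.8]{U1}, each requires its own filtered isomorphism of Floer complexes. For (iv) one identifies the leading term of a continuation map, for (v) one counts solutions of a modified Floer equation, and in both cases an inverse is built from a geometric series. Usher later obtained a displacement bound without a sign condition \cite[Section 5]{U2} by using the spectrality of $\beta$, that is, the theorem that $\beta$ is zero or a difference of critical values of the action \cite[Theorem 1.6]{U2}. As the action spectrum can be dense, spectrality requires nonarchimedean linear algebra, of the kind developed further in \cite{UZ}. The same paper strengthens (v), by comparing the complexes of any two Hamiltonians with the same time-one map \cite[Proposition 5.3]{U2}. Another route to a displacement bound is the inequality of Kislev and Shelukhin \cite{KS} between $\beta$ and the spectral norm, which uses the product on Floer homology and the theory of spectral invariants. In the proof below, the only analytic addition to the usual proof of (ii) is one application of the Arzel\`a--Ascoli theorem. We do not recover the filtered isomorphisms of \cite{U1,U2}; the point is that Theorem \ref{main} does not require them.

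Slow continuation is an old device, going back to Floer \cite{F}. Oh's adiabatic chain maps \cite[Section 3.2]{OhChain}, which follow work of Milinkovi\'c and Oh, yield invariance of filtered Floer homology when the action spectrum has a gap. Adiabatic arguments are also standard in Rabinowitz Floer theory \cite{CF}. Closest in technique to our argument is \cite[Section 3.3]{DM}, where Doan and Mu\~noz-Ech\'aniz use slow gradient flows and the Palais--Smale condition to construct Morse continuation maps in an action window. The principle behind Theorem \ref{slow}, that filtered invariants move only as fast as the actions of the generators, appears by way of bifurcation analysis in \cite{DRS}. What we contribute is the direct estimate (\ref{key}), which needs neither a gap nor a generic path, and its use to prove all of Theorem \ref{main}. The algebraic step at the end of Section \ref{slowsect}, the deduction of (iii), and the choice of Hamiltonians in the proof of (iv) follow \cite{U1}. The fixed point observation in that last proof is familiar from \cite{Sch,Os}.

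Section \ref{bkgd} states the facts that we take from the construction of Floer homology. Theorem \ref{slow} is proven in Section \ref{slowsect}, and Section \ref{props} derives Theorem \ref{main} from it.

\section{Background on the Floer complex}\label{bkgd}

Our conventions and foundations are those of \cite{U1}. Thus $\iota_{X_H}\omega=d(H(t,\cdot))$, and a contractible loop $\gamma$ with a capping disc $w$ has action
\[ \A_H([\gamma,w])=-\int_{D^2}w^*\omega-\int_0^1H(t,\gamma(t))\,dt. \]
Cappings are identified when they differ by a sphere on which $\omega$ and $c_1$ both vanish. For nondegenerate $H$, an element of $CF_*(H,J)$ is a formal rational combination of capped $1$-periodic orbits which has finitely many terms above each action level. Its level $\LL_H$ is the largest action that occurs, with $\LL_H(0)=-\infty$. The regular auxiliary data $J$ consist of a loop $\{J^t\}$ of compatible almost complex structures and, where necessary, an abstract perturbation as in \cite{FO,LT}. Adding a constant to $H$ translates all actions equally, so it does not change $\beta(H,J)$.

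Let $H_\tau$, $J_0$ and $J_1$ be as in Theorem \ref{slow}. Since the space of compatible almost complex structures is contractible, we may join $J_0^t$ to $J_1^t$ by a smooth family $J_\tau^t$. By a \emph{profile} we mean a smooth function $\theta\co\R\to[0,1]$ which is equal to constants $\theta_\pm\in\{0,1\}$ near $\pm\infty$. It determines the continuation equation
\begin{equation}\label{floer}
\frac{\partial u}{\partial s}+J^t_{\theta(s)}\left(\frac{\partial u}{\partial t}-X_{H_{\theta(s)}}(t,u)\right)=0,\qquad u\co\R\times S^1\to M.
\end{equation}
For a smooth loop $\gamma$ set
\[ e(\tau,\gamma)=\int_0^1|\dot\gamma(t)-X_{H_\tau}(t,\gamma(t))|^2dt, \]
using the metrics $\omega(\cdot,J^t_\tau\cdot)$. Suppose that a finite-energy solution $u$ runs from a capped orbit $x$ to a capped orbit $y$, the capping of $y$ being that of $x$ glued to $u$. Differentiating the action along the contractible loops $u_s=u(s,\cdot)$ gives the usual identity
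\begin{equation}\label{energy}
\A_{H_{\theta_+}}(y)-\A_{H_{\theta_-}}(x)=-\int_{\R}\Big(e(\theta(s),u_s)+\theta'(s)\,v(\theta(s),u_s)\Big)ds.
\end{equation}

We say that $\theta$ \emph{connects} $x$ to $y$ if there is a possibly broken solution from $x$ to $y$. This means one solution of (\ref{floer}), together with finitely many holomorphic spheres and Floer cylinders for the data at the two ends. These extra components can only lower the action of $y$ relative to that of $x$.

We use three standard facts. The first two constitute the proof that Floer homology is independent of the Hamiltonian, and the third is its computation. See \cite{F,SZ,Sal} for the classical cases and \cite{FO,LT} for general $M$.

\begin{itemize}
\item[(F1)] A nondecreasing profile $\sigma$ from $0$ to $1$ gives chain maps
\[ \Phi\co CF_*(H_0,J_0)\to CF_*(H_1,J_1),\quad\Psi\co CF_*(H_1,J_1)\to CF_*(H_0,J_0). \]
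A generator $y$ occurs in $\Phi x$ only if $\sigma$ connects $x$ to $y$, and in $\Psi x$ only if $1-\sigma$ connects $x$ to $y$.

\item[(F2)] The profiles
\[ \theta_R(s)=\sigma(s+R)-\sigma(s-R),\qquad R\geq0, \]
begin with $\theta_0=0$ and break into $\sigma$ and $1-\sigma$ as $R\to\infty$. Counting solutions in this family gives a map $\mathcal{K}$ with
\[ \Psi\Phi-I=\partial\mathcal{K}+\mathcal{K}\partial. \]
If $y$ occurs in $\mathcal{K}x$, then either some $\theta_R$ connects $x$ to $y$, or $\sigma$ connects $x$ to some $z$ which $1-\sigma$ connects to $y$.

\item[(F3)] There is a Morse function $f$ such that, for all small $\delta>0$ and suitable $J$, the complex $CF_*(\delta f,J)$ is the Morse complex of $-\delta f$ with Novikov coefficients. That is, its generators are pairs $(p,A)$ of a critical point and a class $A\in\pi_2(M)/(\ker\omega\cap\ker c_1)$, the action of $(p,A)$ is $-\delta f(p)-\omega(A)$, and $\partial$ applies the Morse differential to $p$ and leaves $A$ unchanged.
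\end{itemize}

\section{Slow continuation}\label{slowsect}

We keep the families $H_\tau$ and $J^t_\tau$ fixed. The first step is to extend a bound on $v$ from periodic orbits to arbitrary contractible loops, at the cost of a multiple of $e$.

\begin{lemma}\label{aa}
Let $D>0$, and suppose that $|v(\tau,\gamma)|<D$ whenever $\gamma$ is a contractible $1$-periodic orbit of $H_\tau$. Then there is $C>0$ such that
\[ |v(\tau,\gamma)|\leq D+C\,e(\tau,\gamma) \]
for all $\tau\in[0,1]$ and all smooth contractible loops $\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $\tau_n,\gamma_n$ with $|v(\tau_n,\gamma_n)|>D+n\,e(\tau_n,\gamma_n)$. As $v$ is bounded, $e(\tau_n,\gamma_n)\to0$. Embed $M$ in a Euclidean space. Our metrics form a compact family, so
\[ \dot\gamma_n=X_{H_{\tau_n}}(t,\gamma_n)+r_n\quad\mbox{with }r_n\to0\mbox{ in }L^2. \]
In particular the $\dot\gamma_n$ are bounded in $L^2$, and the $\gamma_n$ are equicontinuous. Along a subsequence, $\tau_n\to\tau$ and $\gamma_n$ converges uniformly to a loop $\gamma$, which is necessarily contractible. Integrating the last display and passing to the limit shows that $\gamma$ is a $1$-periodic orbit of $H_\tau$. But $|v(\tau,\gamma)|=\lim|v(\tau_n,\gamma_n)|\geq D$, a contradiction.
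\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Replacing $H_\tau$ by $H_\tau-\tau\mu$, where $\mu$ is the midpoint of the given interval, we may assume that $|v|\leq\ell/2$ on contractible periodic orbits. Fix $D>\ell/2$ and take $C$ from Lemma \ref{aa}. For a profile with $|\theta'|\leq1/C$ we have
\[ -e-\theta'v\leq-e+|\theta'|(D+Ce)\leq D|\theta'|. \]
So by (\ref{energy}), whenever such a profile connects $x$ to $y$,
\begin{equation}\label{key}
\A_{H_{\theta_+}}(y)\leq\A_{H_{\theta_-}}(x)+D\int_\R|\theta'(s)|\,ds.
\end{equation}

Choose the profile $\sigma$ in (F1) with $0\leq\sigma'\leq1/(2C)$.\footnote{The spare factor of $2$ is for readers who achieve transversality by perturbing the almost complex structures in (\ref{floer}). A small perturbation changes $e$ by a factor of at most $2$, so (\ref{key}) persists.} Then $\theta_R'$ is a difference of two functions with values in $[0,1/(2C)]$ and integral $1$. Hence $|\theta_R'|\leq1/(2C)$ and $\int|\theta_R'|\leq2$. By (\ref{key}), the maps $\Phi$ and $\Psi$ raise levels by at most $D$, and $\mathcal{K}$ raises levels by at most $2D$.

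To prove the first inequality we may assume that $\beta(H_1,J_1)$ is finite. Let $b>\beta(H_1,J_1)$, and let $c$ be a boundary in $CF_*(H_0,J_0)$. Then $\Phi c$ is a boundary, so $\Phi c=\partial a$ for some $a$ with $\LL_{H_1}(a)\leq\LL_{H_0}(c)+D+b$. Since $\partial c=0$, (F2) gives
\[ c=\partial(\Psi a-\mathcal{K}c),\qquad\LL_{H_0}(\Psi a-\mathcal{K}c)\leq\LL_{H_0}(c)+b+2D. \]
Thus $\beta(H_0,J_0)\leq b+2D$. Now let $b$ decrease to $\beta(H_1,J_1)$ and $D$ to $\ell/2$. The second inequality follows by reversing the path.
\end{proof}

\section{Properties of the boundary depth}\label{props}

It remains to apply Theorem \ref{slow} to three kinds of path. Straight lines give parts (i)--(iii) of Theorem \ref{main}.

\begin{prop}\label{hofer}
The boundary depth is independent of $J$. For nondegenerate $H$ and $K$ we have $\beta(H)\leq\|H\|$ and $|\beta(H)-\beta(K)|\leq\|H-K\|$.
\end{prop}

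\begin{proof}
For $H_\tau=H+\tau(K-H)$, every value of $v$ lies between $\int_0^1\min_M(K-H)\,dt$ and $\int_0^1\max_M(K-H)\,dt$. Therefore
\begin{equation}\label{lip}
\beta(H,J)\leq\beta(K,J')+\|H-K\|
\end{equation}
for any regular $J$ and $J'$. Taking $H=K$ gives independence of $J$.

Next let $c=\partial a$ be a boundary in the complex of (F3). Write $a=\sum_Aa_A$, grouping the generators $(p,A)$ by their class $A$, and discard those $a_A$ with $\partial a_A=0$. What is left is still a primitive of $c$. If it contains $(p,A)$, then $c$ contains some $(q,A)$, and these two actions differ by at most $\delta\|f\|$. So $\beta(\delta f)\leq\delta\|f\|$, and (\ref{lip}) gives $\beta(H)\leq\|H\|+2\delta\|f\|$. Letting $\delta\to0$ yields $\beta(H)\leq\|H\|$. In particular $\beta$ is finite, and the last assertion follows from (\ref{lip}) by symmetry.
\end{proof}

We turn to paths along which the time-one map does not move.

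\begin{lemma}\label{fixed}
If $H_\tau$ is a smooth path of nondegenerate Hamiltonians and $\phi^1_{H_\tau}$ is independent of $\tau$, then $\beta(H_0)=\beta(H_1)$.
\end{lemma}

\begin{proof}
Write $\phi_\tau^t=\phi^t_{H_\tau}$ and $G_\tau(p)=\int_0^1(\partial_\tau H_\tau)(t,\phi^t_\tau(p))\,dt$. By variation of constants, and because each $\phi^t_\tau$ is symplectic,
\[ 0=(d\phi^1_\tau)^{-1}\,\partial_\tau\phi^1_\tau(p)=\int_0^1(d\phi^t_\tau)^{-1}X_{\partial_\tau H_\tau}(t,\phi^t_\tau(p))\,dt=X_{G_\tau}(p). \]
So $G_\tau$ is a constant $g(\tau)$, which depends smoothly on $\tau$. On a $1$-periodic orbit of $H_\tau$ we have $v(\tau,\gamma)=G_\tau(\gamma(0))=g(\tau)$. Theorem \ref{slow} therefore applies with $\ell=0$ to the path $H_\tau-\int_0^\tau g$.
\end{proof}

To keep Hamiltonians periodic in time we use the customary reparametrization. Let $\rho\co[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. For smooth $F\co[0,1]\times M\to\R$ put
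\[ F^\rho(t,m)=\rho'(t)F(\rho(t),m). \]
This is a smooth function on $S^1\times M$ with flow $\phi_F^{\rho(t)}$, and $\|F^\rho\|=\|F\|$. If $F$ is itself a nondegenerate Hamiltonian on $S^1\times M$, then
\begin{equation}\label{rep}
\beta(F^\rho)=\beta(F).
\end{equation}
Indeed, extend $\rho$ to $\R$ by $\rho(t+1)=\rho(t)+1$ and set $\rho_\tau(t)=(1-\tau)t+\tau\rho(t)$. The Hamiltonians $\rho_\tau'(t)F(\rho_\tau(t),m)$ are periodic and all have time-one map $\phi_F^1$, so Lemma \ref{fixed} applies.

We can now prove Theorem \ref{main}(v).

\begin{cor}\label{htopy}
If the flows of nondegenerate Hamiltonians $H$ and $K$ are homotopic rel endpoints in $Ham(M,\omega)$, then $\beta(H)=\beta(K)$.
\end{cor}

\begin{proof}
Take the homotopy to be smooth. Smooth paths in $Ham(M,\omega)$ are Hamiltonian isotopies \cite[Proposition II.3.3]{Ba}, so it is generated by functions $F_\tau\co[0,1]\times M\to\R$ with a common time-one map. Normalize $F_\tau(t,\cdot)$ to have the same mean as $((1-\tau)H+\tau K)(t,\cdot)$. The family is then smooth, with $F_0=H$ and $F_1=K$. Lemma \ref{fixed} for the path $F_\tau^\rho$, together with (\ref{rep}), gives $\beta(H)=\beta(H^\rho)=\beta(K^\rho)=\beta(K)$.
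\end{proof}

Finally, Theorem \ref{main}(iv) comes from a path which changes the Hamiltonian only away from its periodic orbits.

\begin{prop}\label{disp}
Let $H$ and $K$ be nondegenerate, let $S\subset M$ be compact with $\phi_H^1(S)\cap S=\varnothing$, and suppose that $|K|\leq\ep$ on $S^1\times(M\setminus S)$. Then
\[ \beta(K)\leq\beta(H)+\|H\|+2\ep\leq2\|H\|+2\ep. \]
If $K\geq0$ or $K\leq0$, then $2\ep$ may be replaced by $\ep$.
\end{prop}

\begin{proof}
Choose a smooth $\chi\co M\to[0,1]$, equal to $1$ on $S$, whose support $T$ satisfies $\phi_H^1(T)\cap T=\varnothing$. Then $\|K-\chi K\|$ is at most $2\ep$, and at most $\ep$ if $K$ does not change sign. Choose reparametrizations $\rho$ and $\eta$ as above, with $\rho'$ supported in $(0,1/2)$ and $\eta'$ supported in $(1/2,1)$, and set
\[ H_\tau=H^\rho+\tau(\chi K)^\eta. \]

Let $\gamma$ be a $1$-periodic orbit of $H_\tau$, so that $\gamma(1/2)=\phi_H^1(\gamma(0))$. During the time interval $[1/2,1]$ the flow fixes every point outside $T$, and hence preserves $T$. If $\gamma(1/2)$ were in $T$, then so would be $\gamma(1)=\gamma(0)$, contrary to $\phi_H^1(T)\cap T=\varnothing$. Thus $\gamma$ rests at the point $\gamma(0)=\phi^1_H(\gamma(0))\notin T$ throughout $[1/2,1]$.

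It follows that $v(\tau,\gamma)=0$. It also follows that $\phi^1_{H_\tau}=\phi^1_H$ near $\gamma(0)$, so $H_\tau$ is nondegenerate. Theorem \ref{slow} with $\ell=0$ and (\ref{rep}) now give $\beta(H_1)=\beta(H^\rho)=\beta(H)$. By (\ref{rep}) and Proposition \ref{hofer},
\[ \beta(K)=\beta(K^\eta)\leq\beta(H_1)+\|K^\eta-H_1\|\leq\beta(H)+\|H\|+\|K-\chi K\|. \]
Since $\beta(H)\leq\|H\|$, this completes the proof.
\end{proof}

\begin{remark}
We never used that the coefficients form a field. The proof applies over any ring for which (F1)--(F3) hold, for instance over $\mathbb{Z}$ when $M$ is monotone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem{CF} K. Cieliebak and U. Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

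\bibitem{DRS} G. Dimitroglou Rizell and M. Sullivan, \emph{The persistence of the Chekanov--Eliashberg algebra}, arXiv:1810.10473.

\bibitem{DM} A. Doan and J. Mu\~noz-Ech\'aniz, \emph{A Morse complex for the homology of vanishing cycles}, arXiv:2509.20685.

\bibitem{F} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

\bibitem{FO} K. Fukaya and K. Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021), 3257--3350; arXiv:1810.09865.

\bibitem{LT} G. Liu and G. Tian, \emph{Floer homology and Arnold conjecture}, J. Differential Geom. \textbf{49} (1998), 1--74.

\bibitem{OhChain} Y.-G. Oh, \emph{Chain level Floer theory and Hofer's geometry of the Hamiltonian diffeomorphism group}, Asian J. Math. \textbf{6} (2002), 579--624; arXiv:math/0104243.

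\bibitem{OhCerf} Y.-G. Oh, \emph{Floer mini-max theory, the Cerf diagram, and the spectral invariants}, J. Korean Math. Soc. \textbf{46} (2009), 363--447.

\bibitem{Os} Y. Ostrover, \emph{A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. \textbf{5} (2003), 803--811.

\bibitem{Sal} D. Salamon, \emph{Lectures on Floer homology}, in Symplectic geometry and topology (Park City, 1997), IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999, 143--229.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem{Sch} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000), 419--461.

\bibitem{U1} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. \textbf{184} (2011), 1--57; arXiv:0903.0903.

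\bibitem{U2} M. Usher, \emph{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 57--128; arXiv:1107.4599.

\bibitem{UZ} M. Usher and J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. \textbf{20} (2016), 3333--3430.

\end{thebibliography}
\end{document}
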